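\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Invertible complexes of Soergel bimodules for hyperbolic right-angled
Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a word-hyperbolic right-angled Coxeter group, every invertible
complex of Soergel bimodules is a shifted Rouquier complex. The Picard group of the
Hecke category is therefore the product of the Artin group and $\mathbb{Z}^2$. This
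answers the question of describing all invertible complexes for a class of Coxeter
groups of unbounded cohomological dimension. The main tool is an obstruction, defined
by the invariant quadratic form, which forces the unit bimodule to occur in certain
parabolic restrictions of an invertible complex.
\end{abstract}

\section{Introduction and notation}\label{s1}

Let $(W,S)$ be a Coxeter system of finite rank with Coxeter matrix $(m_{st})$ and
Artin group $A_W$. Let $\fh$ be Soergel's reflection faithful real representation of
$W$, see \cite{So} or \cite[3.1]{EW}. It comes with linearly independent coroots
$\alpha_s^{\vee}\in\fh$ and linearly independent roots $\alpha_s\in\fh^*$ such that
$\alpha_t(\alpha_s^{\vee})=-2\cos(\pi/m_{st})$. Let $R$ be the symmetric algebra of
$\fh^*$, with $\fh^*$ in degree $2$, and put $B_s=R\otimes_{R^s}R(1)$. Denote by $\cS$
the category of Soergel bimodules and by $\cH$ its bounded homotopy category, the
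{\em Hecke category}. We write the tensor product over $R$ as juxtaposition.
Rouquier showed in \cite{Ro} that the complexes
\[
T_s=\big(B_s\overset{\mu_s}{\longrightarrow} R(1)\big)\quad\text{and}\quad
T_s^{-1}=\big(R(-1)\overset{\delta_s}{\longrightarrow} B_s\big),
\]
with $B_s$ in degree zero, are mutually inverse and satisfy the braid relations.
Thus each $\beta\in A_W$ defines a {\em Rouquier complex} $T_{\beta}$, and we get a
homomorphism
\begin{equation}\label{eqpic}
A_W\times\mathbb{Z}^2\to\Pic(\cH),\qquad (\beta,i,j)\mapsto T_{\beta}(i)[j],
\end{equation}
to the group of isomorphism classes of invertible objects. We study its image:
\vspace{4mm}

{\em Is every invertible complex of Soergel bimodules isomorphic, up to the two
shifts, to a Rouquier complex?}
\vspace{4mm}

The earlier work on \eqref{eqpic} that we know concerns its injectivity, which was
conjectured by Rouquier. For finite $W$ this was established in \cite{KS,BT,Je}. We
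are not aware of a published answer to the question above. The closest result of the
same kind is the description in \cite{IU} of the autoequivalences of the derived
category attached to the minimal resolution of a surface singularity of type $A$.

Our approach is to shorten an invertible complex $F$ one generator at a time. In the
product $F^{-1}F$ all leading terms have to cancel, as in Cohn's study of free products
of rings, see \cite{Co}. Using the formula of Libedinsky and Williamson from
\cite{LW1}, we turn this cancellation into a statement in rank one, which can be
analysed by linear algebra. The passage to rank one kills many non-zero complexes, and
the main point is to show that it kills none of those which we need. For this we use
two homotopies carried by $F$. For Rouquier complexes in type $A$ they are the dot
sliding homotopies of \cite{GH} and the secondary homotopy attached in \cite{GHM} to
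the quadratic invariant. We play the latter against an Eisenbud operator from
\cite{Ei}.

The group $W$ is called {\em right-angled} if $m_{st}\in\{2,\infty\}$ for all
$s\neq t$. By \cite{Mo}, a right-angled $W$ is word-hyperbolic if and only if the
following holds:
\begin{enumerate}
\item[(H)] if $m_{tu}=\infty$, then the elements of $S$ which commute with both $t$
and $u$ commute with each other.
\end{enumerate}
Examples are the reflection groups of compact right-angled hyperbolic polytopes, such
as the dodecahedron and the $120$-cell. By \cite{JS} there are examples of arbitrarily
large virtual cohomological dimension.
\vspace{4mm}

{\em From now on $W$ is right-angled.}
\vspace{4mm}

We write $e$ for the identity of $W$, $\ell$ for the length and $\leq$ for the Bruhat
order. An {\em ideal} is a subset of $W$ closed under passing to smaller elements. For
$J\subset S$ let $W_J$ be the corresponding parabolic subgroup and ${}^JW$ the set of
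shortest representatives of the cosets $W_Jz$. A {\em clique} is a set $K\subset S$ of
pairwise commuting generators, and $w_K$ is the product of its elements. Every
$X\in\cH$ has a dual $X^{\vee}$. We call $F\in\cH$ an {\em isometry} if
$F^{\vee}F\cong R$. Every invertible object is an isometry, and so is any product of
isometries. Our main result is the following.

\begin{theorem}\label{tmain}
Let $W$ be right-angled and word-hyperbolic, and let $F\in\cH$ be an isometry. Then
$F\cong T_{\beta}(i)[j]$ for unique $\beta\in A_W$ and $i,j\in\mathbb{Z}$. In
particular, \eqref{eqpic} is an isomorphism.
\end{theorem}

We do not answer the question for other Coxeter groups. In particular, our method does
not apply to the symmetric groups $S_n$, $n\geq 3$.

Section~\ref{s2} recalls what we need about $\cH$ and introduces coefficients with
respect to a parabolic subgroup. The obstruction coming from the quadratic form is the
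subject of Section~\ref{s3}. Section~\ref{s4} treats rank one, and Section~\ref{s5}
deduces Theorem~\ref{tmain} from it. In Section~\ref{s6} we obtain a characterization
of Rouquier complexes by morphism spaces.

\section{Preliminaries about the Hecke category}\label{s2}

From here on we mostly suppress shifts of the internal grading, and all subcategories
are closed under them. For bimodules, $\Hom$ is the space of morphisms of all degrees.
For complexes, $\Hom^{\bullet}$ is the corresponding complex of $R\otimes R$-modules
and $\Hom^*$ is its total cohomology. Let $R_x$ be the regular bimodule with the right
action twisted by $x\in W$. The following facts can be found in \cite{So,EMTW,LW1}.

\begin{enumerate}[(I)]
\item\label{p1} The indecomposable objects of $\cS$ are the $B_x$, $x\in W$. The
bimodule $B_x$ is a summand of $B_{s_1}\cdots B_{s_k}$ for every reduced word
$s_1\cdots s_k$ of $x$. If it is a summand of $B_{s_1}\cdots B_{s_k}$ for an arbitrary
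word, then some subword is a reduced word of $x$.
\item\label{p2} $B_x$ is free as a left and as a right $R$-module and is filtered by
bimodules $R_y$, $y\leq x$. We have $\Hom(R_x,R_y)=0$ for $x\neq y$.
\item\label{p3} The map $\mu_s$ is the multiplication, $\delta_s$ is injective with
cokernel $R_s$, and $\mu_s\delta_s=\alpha_s$. We have $T_s^{\pm1}B_s\cong B_s$, and
$B_sB_t\cong B_tB_s$ if $m_{st}=2$.
\item\label{p4} Tensoring with $X^{\vee}$, on either side, is both left and right
adjoint to tensoring with $X$. We have $B_x^{\vee}\cong B_{x^{-1}}$.
\item\label{p5} Each $X\in\cH$ is isomorphic to a {\em minimal} complex, that is, one
whose differential has no invertible component between indecomposable summands. This
complex is unique up to isomorphism. We say that $B_x$ {\em occurs} in $X$ if it is a
summand of one of its terms. For example, $B_s$ occurs in $T_s^a$ for all $a\neq0$.
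\item\label{p6} For a reduced word $x=s_1\cdots s_k$ put
$\Delta_x=T_{s_1}\cdots T_{s_k}$ and $\nabla_x=T_{s_1}^{-1}\cdots T_{s_k}^{-1}$. There
are morphisms $\Delta_x\to B_x\to\nabla_x$ in whose cones only $B_y$ with $y<x$ occur.
\item\label{p7} $\Hom^*(\Delta_x,\nabla_y)=0$ for $x\neq y$, see
\cite[Theorem~1.1]{LW1}.
\end{enumerate}

Let $\supp X$ be the ideal generated by all $x$ such that $B_x$ occurs in $X$. By
\eqref{p6}, the triangulated category of objects supported in an ideal $I$ is generated
by each of the families $(B_x)_{x\in I}$, $(\Delta_x)_{x\in I}$ and
$(\nabla_x)_{x\in I}$. Let $\cS_J\subset\cS$ and $\cH_J\subset\cH$ be the monoidal
subcategories of objects supported in $W_J$. Finally, put
\[
c_x(X)=\Hom^*(\Delta_x,X).
\]

\begin{lemma}\label{lcoef}
Let $J\subset S$ and $X\in\cH$.
\begin{enumerate}[(a)]
\item There are $X_z\in\cH_J$, $z\in{}^JW$, almost all zero, such that $X$ is an
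iterated extension of the objects $X_z\nabla_z$, each taken once. Moreover,
$\Hom^*(Y\Delta_z,X)\cong\Hom^*(Y,X_z)$, naturally in $Y\in\cH_J$.
\item $\supp X$ is the ideal generated by all $x$ with $c_x(X)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangulated subcategory $\cH_J\nabla_z$ is generated by the $\nabla_{wz}$,
$w\in W_J$, and is supported in the ideal $\bigcup_{y\leq z}W_Jy$, where $y$ runs
through ${}^JW$. By \eqref{p7} we get $\Hom^*(\cH_J\nabla_z,\cH_J\nabla_{z'})=0$ unless
$z'\leq z$. These subcategories generate $\cH$, so they form a semiorthogonal
decomposition. This gives the $X_z$. For $Y\in\cH_J$ we have
\[
\Hom^*(Y\Delta_z,X)\cong\Hom^*(Y\Delta_z,X_z\nabla_z)\cong
\Hom^*(Y\nabla_z,X_z\nabla_z)\cong\Hom^*(Y,X_z).
\]
The first two isomorphisms follow from \eqref{p7}. For the second one note that the
cone of $Y\Delta_z\to Y\nabla_z$ is supported in $\bigcup_{y<z}W_Jy$. This proves (a).

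Now take $J=\varnothing$. Then $X_x$ is a bounded complex of free graded $R$-modules
with cohomology $c_x(X)$, so $X_x\neq0$ implies $c_x(X)\neq0$. On the other hand,
$c_x(X)=0$ for $x\notin\supp X$ by \eqref{p7}. This proves (b).
\end{proof}

We call the $X_z$ the {\em $J$-coefficients} of $X$. By Lemma~\ref{lcoef}, the
inclusion $\cH_J\subset\cH$ has a right adjoint $r_J$, given by $r_J(X)=X_e$. This
functor is triangulated. For $z\in{}^JW$, $Y,Y'\in\cH_J$ and $K\subset J$, adjunction
gives
\begin{equation}\label{eqr}
X_z\cong r_J(X\Delta_z^{-1}),\qquad r_J(YXY')\cong Yr_J(X)Y',\qquad r_Kr_J\cong r_K.
\end{equation}
We also have $c_{wz}(X)\cong c_w(X_z)$ for $w\in W_J$. Hence
\begin{equation}\label{eqsupp}
\supp X\text{ is generated by }\{wz\,:\,z\in{}^JW,\ w\in\supp X_z\}.
\end{equation}

The next two lemmas concern quotients of $\cS$ of the kind studied in \cite{LW2}.

\begin{lemma}\label{lfact}
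Let $B,B'\in\cS_K$ and $s\in S\setminus K$. Every morphism $B\to B'$ which factors
through some $MB_s$, $M\in\cS$, belongs to $\Hom(B,B')\alpha_s$.
\end{lemma}

\begin{proof}
Every morphism from $MB_s=M\otimes_{R^s}R$ to $B'$ factors through the multiplication
$B'\otimes_{R^s}R\to B'$. So our morphism is $(B'\mu_s)\circ g$ for some
$g:B\to B'B_s$. By \eqref{p2} we have $\Hom(B,B'R_s)=0$. Thus $g$ factors through
$B'\delta_s$, and we conclude by \eqref{p3}.
\end{proof}

Let $\cS_1$ be the category of Soergel bimodules for a group of order two over the
polynomial ring $\RR[\alpha]$, and let $\cH_1$ be its bounded homotopy category. In
this case we write $B$ and $T$ without an index.

\begin{lemma}\label{lquot}
\begin{enumerate}[(a)]
\item There is a monoidal cohomological functor $\varepsilon$ from $\cH$ to bigraded
vector spaces such that $\dim\varepsilon(X)$ is the number of copies of $R$ in the
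minimal complex of $X$.
\item Let $t\in S$ commute with all elements of $L\subset S\setminus\{t\}$. There is a
monoidal triangulated functor $\rho:\cH_{L\cup\{t\}}\to\cH_1$ which preserves minimal
complexes, sends $R$ to $\RR[\alpha]$, $B_t$ to $B$ and $T_t$ to $T$, and kills all
other $B_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (b). Let $\mathcal{I}$ consist of the morphisms of $\cS_{L\cup\{t\}}$
which factor through sums of products $B_{s_1}\cdots B_{s_k}$ with some $s_i\in L$.
This is a two-sided tensor ideal. The monoidal functor
$\cS_{\{t\}}\to\cS_{L\cup\{t\}}/\mathcal{I}$ is full and essentially surjective. By
\eqref{p3}, each product as above has the form $MB_s$ with $s\in L$. So, by
Lemma~\ref{lfact}, the kernel of this functor lies in the ideal generated by the
$\alpha_s$, $s\in L$. These roots are $t$-invariant. Hence the monoidal functor
$\cS_{\{t\}}\to\cS_1$ of reduction modulo all $t$-invariant linear forms factors
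through $\cS_{L\cup\{t\}}/\mathcal{I}$. The resulting functor
$\cS_{L\cup\{t\}}\to\cS_1$ preserves degrees, so it turns no non-isomorphism between
shifts of $R$ and $B_t$ into an isomorphism. We apply it termwise to get $\rho$.

For (a), divide $\cS$ by the morphisms which factor through sums of non-empty products
$B_{s_1}\cdots B_{s_k}$, reduce modulo $\fh^*$ in the same way, and take cohomology.
\end{proof}

\section{Balanced complexes}\label{s3}

The coroots are linearly independent and the matrix $(\alpha_t(\alpha_s^{\vee}))$ is
symmetric. Therefore $\fh$ has a symmetric bilinear form with
$(\alpha_s^{\vee},v)=\alpha_s(v)$ for all $s$ and $v$, and any such form is
$W$-invariant. Define $\Omega\in R^W$ by $\Omega(v)=2(v,v)$ and put
\[
f=\Omega\otimes1-1\otimes\Omega\in R\otimes R,\qquad \Lambda=(R\otimes R)/(f).
\]
The element $f$ annihilates all Soergel bimodules, so each $\Hom^{\bullet}(X,Y)$ is a
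complex of $\Lambda$-modules.

Let $(C,\partial)$ be a complex of $\Lambda$-modules. We call a cocycle $c\in C^0$
{\em balanced} if there are linear forms $a_i,b_i\in R\otimes R$ and elements
$\xi_i\in C^{-1}$, $i=1,\dots,k$, and $\eta\in C^{-2}$ such that
\begin{equation}\label{eqbal}
f=\sum_i a_ib_i,\qquad \partial\xi_i=b_ic,\qquad \partial\eta=\sum_ia_i\xi_i.
\end{equation}
This depends only on the class of $c$, since for $c+\partial\gamma$ we can use
$\xi_i+b_i\gamma$. The last two conditions say that $c$ is the image of $1$ under a
chain map to $C$ from the complex
$\Lambda\overset{a}{\to}\Lambda^k\overset{b}{\to}\Lambda$, placed in degrees $-2,-1,0$.
This is a bounded complex of free modules. Hence being balanced is preserved by chain
maps and reflected by quasi-isomorphisms. We call $X\in\cH$ {\em balanced} if
$\mathrm{id}_X\in\Hom^{\bullet}(X,X)$ is balanced. This property is invariant under
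homotopy equivalence.

\begin{lemma}\label{lbal}
If $G$ is an isometry, then $r_J(G)$ is balanced for every $J\subset S$.
\end{lemma}

\begin{proof}
We have $\Hom^*(G,G)\cong\Hom^*(R,G^{\vee}G)\cong R$ as bigraded right $R$-modules. So
this space lies in cohomological degree zero and is freely generated by the identity.
Thus left multiplication by any $\lambda\in\fh^*$ is homotopic to right multiplication
by some $\lambda'\in\fh^*$. Let the $b_i$ be the elements
$\lambda\otimes1-1\otimes\lambda'$ for $\lambda$ in a basis of $\fh^*$. They generate
the annihilator of the class of $\mathrm{id}_G$, which contains $f$. This gives $a_i$
and $\xi_i$ as in \eqref{eqbal}. Then $\sum a_i\xi_i$ is a cocycle of degree $-1$,
hence a coboundary. So $G$ is balanced.

Let $Y=r_J(G)$. The counit $\kappa:Y\to G$ induces maps of complexes of
$\Lambda$-modules
\[
\Hom^{\bullet}(G,G)\longrightarrow\Hom^{\bullet}(Y,G)\longleftarrow\Hom^{\bullet}(Y,Y).
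\]
Both send the identity to $\kappa$, and the second is a quasi-isomorphism. Hence $Y$
is balanced.
\end{proof}

\begin{lemma}\label{ltrace}
Let $K$ be a non-empty clique and $Y\in\cH$. Assume that $B_{w_K}$ occurs in $Y$ and
that, for every other $B_x$ occurring in $Y$, the element $x$ has a right descent
outside $K$. Then $Y$ is not balanced.
\end{lemma}

\begin{proof}
We have $\fh^*=V\oplus\bigoplus_{s\in K}\RR\alpha_s$, where $V$ is the space of
$W_K$-invariants, and $B_{w_K}=R\otimes_{R^{W_K}}R$. For $M\in\cS$ let $\Phi(M)$ be the
quotient of $\Hom(B_{w_K},M)$ by $\Hom(B_{w_K},M)\fh^*$ and by all morphisms factoring
through some $M'B_s$, $s\notin K$. The functor $\Phi$ is $R\otimes R$-linear. It kills
$B_x$ if $x$ has a right descent outside $K$, and Lemma~\ref{lfact} gives
\[
\Phi(B_{w_K})=E:=\RR[\alpha_s:s\in K]/(\alpha_s^2:s\in K).
\]
Take $Y$ minimal. Then $\Phi(Y)$ is a non-zero bounded complex of free $E$-modules of
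finite rank, and the entries of its differential have no constant term.

Fix $t\in K$ and put $\tilde E=\RR[\alpha_s:s\in K]/(\alpha_s^2:s\neq t)$. The map
$R\otimes R\to E$ lifts to the map $R\otimes R\to\tilde E$ which kills $V\otimes1$ and
$1\otimes\fh^*$ and sends $\alpha_s\otimes 1$ to $\alpha_s$ for $s\in K$. Since
$\Omega\equiv\sum_{s\in K}\alpha_s^2$ modulo $V$, the image of $f$ is $\alpha_t^2$.
Thus $f$ is not a zero divisor on $\tilde E$, and $E=\tilde E/(f)$.

Assume that $Y$ is balanced. Apply $\Phi$ to the differential of $Y$ and to the
elements $\xi_i,\eta$ from \eqref{eqbal}. Lift the results to matrices $D,\Xi_i,H$
over $\tilde E$, of cohomological degrees $1,-1,-2$. In terms of graded commutators we
get
\[
D^2=f\chi,\qquad [D,\Xi_i]=b_i+f\zeta_i,\qquad [D,H]=\sum_ia_i\Xi_i+f\zeta
\]
for some matrices $\chi,\zeta_i,\zeta$. Consequently,
\[
f[\chi,H]=[D^2,H]=[D,[D,H]]=f\Big(1+\sum_ia_i\zeta_i+[D,\zeta]\Big).
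\]
Cancel $f$ and take constant terms. Those of $D$ and of the $a_i$ vanish, so we obtain
$\chi H-H\chi=1$ on a non-zero finite-dimensional real vector space. Taking traces, we
get a contradiction.
\end{proof}

The functor $\varepsilon$ kills many objects, for example every $B_s$. The following
proposition gives a situation in which this cannot happen.

\begin{proposition}\label{pdetect}
Let $G$ be an isometry, $L\subset S$ and $Y=r_L(G)$. Assume that there is a clique
$C\subset L$ such that every $x\in\supp Y$ without right descents in $C$ equals $w_K$
for some clique $K$. If $\varepsilon(Y)=0$, then $Y=0$.
\end{proposition}

\begin{proof}
Let $Y\neq0$. Choose $x\in W_L$ with $c_x(Y)\neq0$ and put $Z=r_C(\Delta_x^{-1}Y)$.
Then $Z\neq0$, since $\Hom^*(R,Z)\cong c_x(Y)$. By \eqref{eqr} we have
$Z\cong r_C(\Delta_x^{-1}G)$, so $Z$ is balanced by Lemma~\ref{lbal}. Let $K\subset C$
be minimal such that $B_{w_K}$ occurs in $Z$. Lemma~\ref{ltrace} forces
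$K=\varnothing$, that is, $\varepsilon(Z)\neq0$.

For $s\in C$ and $M\in\cS$ we have
\[
\varepsilon\big(r_C(\Delta_x^{-1}MB_s)\big)\cong
\varepsilon\big(r_C(\Delta_x^{-1}M)\big)\otimes\varepsilon(B_s)=0.
\]
As $\varepsilon(Z)\neq0$, some $B_y$ such that $y$ has no right descent in $C$ must
occur in $Y$. Take such a $y$ of minimal length. Then $y=w_K$ for a clique $K$ disjoint
from $C$. If $B_{y'}$ occurs in $Y$ and $y'\neq y$, then either $y'$ has a right
descent in $C$, or $y'=w_{K'}$ for a clique $K'\not\subset K$. In both cases $y'$ has a
right descent outside $K$. Since $Y$ is balanced, Lemma~\ref{ltrace} gives
$K=\varnothing$. Hence $\varepsilon(Y)\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}: the case of rank one}\label{s4}

In rank one we need a statement which is stronger than Theorem~\ref{tmain}. In this
section $R=\RR[\alpha]$, and $t$ is the reflection.

\begin{proposition}\label{prank1}
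Let $X\in\cH_1$ be such that $B$ does not occur in $X^{\vee}X$. Then there is
$a\in\mathbb{Z}$ such that $B$ does not occur in $T^aX$.
\end{proposition}

Put $p=(\alpha\otimes1+1\otimes\alpha)/2$ and $q=(\alpha\otimes1-1\otimes\alpha)/2$.
Then
\[
B=\RR[p,q]/(pq),\qquad R=B/(q),\qquad R_t=B/(p).
\]
The map $\mu$ is the projection, $\delta(1)=p$, and $\alpha$ acts on the right as
$p-q$. Take $X$ minimal and write $X=(B\otimes M)\oplus(R\otimes N)$ with bigraded
vector spaces $M$ and $N$. Modulo multiples of $\alpha$, the off-diagonal components of
the differential are $\delta\otimes\iota$ and $\mu\otimes\pi$ for some linear maps
$\iota:N\to M$ and $\pi:M\to N$.

\begin{lemma}\label{lalt}
If $B$ does not occur in $X^{\vee}X$ and $M\neq0$, then $\iota$ is injective or $\pi$
is surjective.
\end{lemma}

\begin{proof}
Since $\Hom(R_t,R)=0$, the complex
$\Hom^{\bullet}(XR_t,X)\cong\Hom^{\bullet}(R_t,X^{\vee}X)$ is acyclic. Tensoring with
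$R_t$ interchanges $p$ and $q$, so $XR_t=(B\otimes M)\oplus(R_t\otimes N)$. The right
$R$-modules $\Hom(B,B)$, $\Hom(B,R)$ and $\Hom(R_t,B)$ are free, with the bases
$\{1,p\}$, $\{\mu\}$ and $\{1\mapsto q\}$ respectively. Reducing modulo the right
action of $\alpha$, we get an acyclic complex $C_0\oplus C_1\oplus C_2$, where
\[
C_0=\End(M),\qquad C_1=\Hom(M,N)\oplus\Hom(N,M),\qquad C_2=p\End(M).
\]
By minimality of $X$, its differential $\partial$ maps $C_0$ to $C_1\oplus C_2$, maps
$C_1$ to $C_2$ and kills $C_2$. For homogeneous $\varphi\in C_0$, the component of
$\partial\varphi$ in $C_1$ is $(\pi\varphi,\pm\varphi\iota)$. For $\psi\in\Hom(M,N)$ we
have $\partial(\psi,0)=p\,\iota\psi$.

Let $\psi:M\to\ker\iota$ be any homogeneous map. Then $(\psi,0)$ is a cocycle, so
$\psi=\pi\varphi$ for some $\varphi$ with $\varphi\iota=0$. Hence $\psi\iota=0$ and
$\mathrm{im}\,\psi\subset\mathrm{im}\,\pi$. Assume that $\ker\iota\neq0$. As $\psi$ is
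arbitrary, the first relation gives $\iota=0$. As $M\neq 0$, the second one then gives
$\mathrm{im}\,\pi=N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prank1}.]
We use induction on $\dim M$ and may assume that $M\neq0$. If $N=0$, then
$\varepsilon(X^{\vee}X)=0$, so neither $R$ nor $B$ occurs in $X^{\vee}X$. This gives
$\Hom^*(X,X)=0$, which is impossible. So $N\neq0$.

Let $\tau$ be the cohomological functor on $\cH_1$ which takes the multiplicity space
of $B$ in each term and passes to cohomology. Then $\dim\tau(Y)$ is the number of
copies of $B$ in the minimal complex of $Y$.

Assume that $\iota$ is injective. Filtering $X$ by its terms, we get a spectral
sequence which converges to $\tau(TX)$. Since $TB\cong B$ and $TR=T$, its first page is
$M\oplus N$. Tensoring with $T$ is an equivalence, so it sends the generator $\delta$
of $\Hom^*(R,B)$ to a homogeneous generator of
\[
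\Hom^*(T,TB)\cong\Hom^*(T,B)=\End(B)/(p).
\]
Up to a non-zero scalar, this generator is the projection $T\to B$, on which $\tau$ is
an isomorphism. Also, $\tau$ kills all multiples of $\alpha$. So the component
$N\to M$ of the first differential is a non-zero multiple of $\iota$. It follows that
\[
\dim\tau(TX)\leq\dim M+\dim N-2\dim N<\dim M.
\]

If $\pi$ is surjective, we use $T^{-1}$ instead. It sends $\mu$ to a generator of
$\Hom^*(B,T^{-1})=\End(B)/(p)$, that is, to a non-zero multiple of the inclusion
$B\to T^{-1}$. The same count gives $\dim\tau(T^{-1}X)<\dim M$.

One of these two cases occurs by Lemma~\ref{lalt}. Since
$(T^{\pm1}X)^{\vee}(T^{\pm1}X)\cong X^{\vee}X$, the induction hypothesis applies.
\end{proof}

\section{Proof of Theorem~\ref{tmain}: the general case}\label{s5}

We recall what Tits' solution of the word problem says for right-angled groups, see
\cite[3.4]{Da}. A word is reduced if and only if between any two occurrences of a
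letter there is a letter not commuting with it. Any two reduced words of $x$ differ by
interchanges of adjacent commuting letters, so their positions are naturally
identified.

A {\em chain} is a word $s_1\cdots s_k$ with $m_{s_is_{i+1}}=\infty$ for all $i$. It is
the only reduced word of the element which it represents, and we identify the two. Thus
a chain $c$ satisfies $c\leq x$ if and only if it is a subword of one, or equivalently
of every, reduced word of $x$. The {\em height} $h(x)$ is the largest length of a chain
$c\leq x$. For $0\neq X\in\cH$ let $h(X)$ be the maximum of $h$ on $\supp X$. Note that
$h(x)\leq1$ if and only if $x=w_K$ for a clique $K$. We will use the following
observation and its mirror image.
\begin{enumerate}
\item[($*$)] If the first letter $s$ of a chain $c\leq x$ is not a left descent of $x$,
then there is $u\in S$ such that $uc$ is a chain and $uc\leq x$.
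\end{enumerate}
Indeed, in a reduced word of $x$ every occurrence of $s$ is then preceded by a letter
not commuting with $s$. In particular, a longest chain below $x\neq e$ begins with a
left descent of $x$ and ends with a right descent of $x$.

Uniqueness in Theorem~\ref{tmain} is elementary, and we prove it first.

\begin{lemma}\label{linj}
If $1\neq\beta\in A_W$, then $T_{\beta}\notin\cH_{\varnothing}$. Hence \eqref{eqpic} is
injective.
\end{lemma}

\begin{proof}
Write $\beta$ as a product of as few powers of generators as possible, so that
$T_{\beta}=T_{s_1}^{a_1}\cdots T_{s_k}^{a_k}$ with all $a_i\neq0$. Then the word
$s_1\cdots s_k$ is reduced. We show by induction on $k$ that
$c_{s_1\cdots s_k}(T_{\beta})\neq0$. Put $z=s_2\cdots s_k$ and
$Y=T_{s_2}^{a_2}\cdots T_{s_k}^{a_k}$. We have $c_z(Y)\neq0$ by induction and
$c_{s_1z}(Y)=0$ by \eqref{p1}. So the $\{s_1\}$-coefficient $Y_z$ is a non-zero object
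of $\cH_{\varnothing}$. The product of the minimal complexes of $T_{s_1}^{a_1}$ and
$Y_z$ is minimal. Hence $B_{s_1}$ occurs in $(T_{\beta})_z\cong T_{s_1}^{a_1}Y_z$, and
$c_{s_1z}(T_{\beta})\neq0$.
\end{proof}

Now let $F$ be an isometry with $n=h(F)\geq1$. Choose a chain of length $n$ in
$\supp F$ and let $t$ be its first letter. Put
\[
L=\{s\in S\,:\,m_{st}=2\},\qquad J=L\cup\{t\},
\]
and let $F_y$, $y\in{}^JW$, be the $J$-coefficients of $F$. Every left descent $u$ of
an element of ${}^JW$ satisfies $m_{tu}=\infty$. Hence ($*$) gives:
\begin{enumerate}
\item[($**$)] If $v\in{}^JW\cap\supp F$, then there is no chain $c\leq v$ of length $n$
which begins with $t$.
\end{enumerate}
We call $y\in{}^JW$ {\em long} if $h(y)\geq n-1$. In this case $t$ can be put in front
of a longest chain below $y$. So there is a chain $c\leq ty$ of length $n$ which begins
with $t$.

\begin{lemma}\label{ljunction}
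If $y$ and $y'$ are long, then $F_y^{\vee}F_{y'}\in\cH_L$.
\end{lemma}

\begin{proof}
Assume the contrary, and choose a counterexample with $\ell(y)+\ell(y')$ maximal. By
Lemma~\ref{lcoef}(b) there is $w\in W_Lt$ with $c_w(F_y^{\vee}F_{y'})\neq0$. Put
$g=y^{-1}wy'$.

The concatenation of reduced words of $y^{-1}$, $w$ and $y'$ is reduced. Indeed, the
words for $y^{-1}w$ and $wy'$ are reduced. If a letter of $y^{-1}$ and an equal letter
of $y'$ commuted with everything between them, then this letter would be a left descent
of $y'$ commuting with $t$, and there is no such descent.

Let $o$ be the position of the letter $t$ of $w$ in this word. Every position of $y'$
is the end of a chain which starts at $o$, and every position of $y^{-1}$ is the start
of a chain which ends at $o$. These chains persist in all reduced words of $g$.

By Lemma~\ref{lcoef}, the object $F^{\vee}F$ is an iterated extension of the objects
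\[
P_{v,v'}=\Delta_{v^{-1}}\,F_v^{\vee}F_{v'}\,\nabla_{v'},\qquad
v,v'\in{}^JW\cap\supp F.
\]
Suppose that $g\in\supp P_{v,v'}$. By \eqref{p1} there is a reduced factorization
$g=g_1g_2g_3$ with
\[
g_1\leq v^{-1},\qquad g_2\in\supp(F_v^{\vee}F_{v'})\subset W_J,\qquad g_3\leq v'.
\]
If $o$ lies in $g_3$, then so do all positions of $y'$. Then $ty'\leq v'$, contrary to
($**$). In the same way, $o$ does not lie in $g_1$. So $o$ lies in $g_2$, and therefore
$F_v^{\vee}F_{v'}\notin\cH_L$. The second letter of a chain starting at $o$ is not in
$J$, so it lies in $g_3$. Thus all positions of $y'$ lie in $g_3$, and $y'\leq v'$.
Similarly, $y\leq v$. This shows that $(v,v')$ is a counterexample too, and maximality
gives $(v,v')=(y,y')$.

So $c_g$ vanishes on all $P_{v,v'}$ other than $P_{y,y'}$, and we obtain
\[
\begin{array}{rcll}
c_g(F^{\vee}F)&\cong&
\Hom^*(\Delta_{y^{-1}}\Delta_w\Delta_{y'},\,
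\Delta_{y^{-1}}F_y^{\vee}F_{y'}\nabla_{y'})&\\
&\cong&\Hom^*(\Delta_w\Delta_{y'},\,F_y^{\vee}F_{y'}\nabla_{y'})
&\text{(invertibility)}\\
&\cong&c_w(F_y^{\vee}F_{y'})\ \neq\ 0&\text{(Lemma~\ref{lcoef})}.
\end{array}
\]
This is impossible, since $F^{\vee}F\cong R$ and $g\neq e$.
\end{proof}

For $y\in{}^JW$ consider the ideal $\Sigma_y=\{w\in W_L\,:\,wy\in\supp F\}$. By
\eqref{eqsupp} and \eqref{p1} we have
\begin{equation}\label{eqsigma}
\supp(T_t^aF_y)\subset\Sigma_y\cup t\Sigma_y\qquad\text{for all }a\in\mathbb{Z}.
\end{equation}
From now on we assume (H). It enters only through the next lemma.

\begin{lemma}\label{lshort}
Let $y$ be long. There is a clique $C\subset L$ such that $h(w)\leq1$ for every
$w\in\Sigma_y$ without right descents in $C$.
\end{lemma}

\begin{proof}
If $y=e$, then $n=1$ and we take $C=\varnothing$. Otherwise let $c$ be a longest chain
below $y$ and $u$ its first letter. Then $m_{tu}=\infty$, so the set $C$ of all
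elements of $L$ commuting with $u$ is a clique by (H). Let $e\neq w\in\Sigma_y$ have no
right descent in $C$, and let $c'$ be a longest chain below $w$. Its last letter is a
right descent of $w$, so it does not commute with $u$. Hence $c'c\leq wy$ is a chain,
and $h(w)+(n-1)\leq n$.
\end{proof}

\begin{proposition}\label{pstep}
There is $a\in\mathbb{Z}$ such that $T_t^aF_y\in\cH_L$ for all long $y$.
\end{proposition}

\begin{proof}
Let $X\in\cH_J$ be the direct sum of the $F_y$ over all long $y$. By
Lemma~\ref{ljunction} we have $X^{\vee}X\in\cH_L$. The monoidal functor $\rho$ from
Lemma~\ref{lquot} preserves duals, so $B$ does not occur in $\rho(X)^{\vee}\rho(X)$. By
Proposition~\ref{prank1} there is $a$ such that $B$ does not occur in $\rho(T_t^aX)$.

Fix a long $y$. By Lemma~\ref{lcoef}, applied to $L$, the object $T_t^aF_y$ is an
extension of an object of $\cH_L$ and $Y\nabla_t$. Here, by \eqref{eqr},
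\[
Y\cong r_L(T_t^aF_yT_t^{-1})\cong r_L(G)\qquad\text{for the isometry}\quad
G=T_t^aF\Delta_y^{-1}T_t^{-1}.
\]
It follows that $B$ does not occur in $\rho(Y\nabla_t)\cong\rho(Y)T^{-1}$. But the
minimal complex of $\rho(Y)$ consists of $\dim\varepsilon(Y)$ copies of $\RR[\alpha]$,
so that of $\rho(Y)T^{-1}$ contains $\dim\varepsilon(Y)$ copies of $B$. Hence
$\varepsilon(Y)=0$.

By \eqref{eqsupp} and \eqref{eqsigma} we have $\supp Y\subset\Sigma_y$. So
Lemma~\ref{lshort} shows that Proposition~\ref{pdetect} applies to $Y$. We get $Y=0$,
that is, $T_t^aF_y\in\cH_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}.]
Uniqueness is Lemma~\ref{linj}. For existence we use induction on $n=h(F)$ and, for
fixed $n$, on the number of chains of length $n$ in $\supp F$. If $n=0$, then only $R$
occurs in $F$. From $\dim\varepsilon(F^{\vee}F)=1$ we get $\dim\varepsilon(F)=1$, so
$F\cong R(i)[j]$.

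Let $n\geq1$. Take $t$ as above and $a$ as in Proposition~\ref{pstep}. The isometry
$F'=T_t^aF$ has the $J$-coefficients $T_t^aF_y$. Let $c\in\supp F'$ be a chain of
length at least $n$. By \eqref{eqsupp} and \eqref{eqsigma} we have $c\leq t^kwy$ for
some $y\in{}^JW$, $w\in\Sigma_y$ and $k\in\{0,1\}$. By Proposition~\ref{pstep}, we can
take $k=0$ if $y$ is long.

Suppose that $k=1$ and that $c$, as a subword of $twy$, uses the initial letter $t$.
Then all its other letters lie in $y$, which is not long. This gives
$\ell(c)\leq1+h(y)<n$, a contradiction. So in all cases $c\leq wy$. Hence
$c\in\supp F$ and $\ell(c)=n$. Moreover, $c$ does not begin with $t$, since otherwise
$c\leq y$, contrary to ($**$).

Thus $h(F')\leq n$, and $\supp F'$ contains fewer chains of length $n$ than $\supp F$.
By induction $F'$ is a shifted Rouquier complex, and therefore so is $F$.
\end{proof}

\section{Application to fully faithful functors}\label{s6}

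Left multiplication by $T_s$ is the counterpart for Soergel bimodules of the derived
twisting functor on category $\mathcal{O}$. It is an equivalence which commutes with
the right action of $\cS$, just as derived twisting functors are equivalences which
commute with projective functors, see \cite{AS}. For the groups considered here, these
functors, their inverses and the shifts generate all fully faithful functors given by
left multiplication.

\begin{corollary}\label{cmain}
Let $W$ be right-angled and word-hyperbolic. For $F\in\cH$ the following conditions
are equivalent:
\begin{enumerate}[(a)]
\item $F$ is a shifted Rouquier complex;
\item the endofunctor $X\mapsto FX$ of $\cH$ is fully faithful;
\item $\Hom^*(F\Delta_x,F)=0$ for all $x\neq e$, and $\Hom^*(F,F)\cong R$ as a bigraded
right $R$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by \eqref{p7}. Assume (c). By adjunction,
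$c_x(F^{\vee}F)=0$ for all $x\neq e$, so $F^{\vee}F\in\cH_{\varnothing}$ by
Lemma~\ref{lcoef}(b). It is then a bounded complex of free graded $R$-modules with
cohomology $R$. Hence $F^{\vee}F\cong R$, and (a) follows from Theorem~\ref{tmain}.
\end{proof}

\end{document}
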